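# The Ruijsenaars–Schneider equation and rigid genera of Sp-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré invariance of the Ruijsenaars–Schneider system of $n$ particles is equivalent to a functional equation for the interaction. We find all formal Laurent series which satisfy this equation, for every $n\ge3$. No convergence, periodicity, growth or parity is assumed. Apart from one extra family for $n=3$, the nonconstant solutions are Weierstrass functions, possibly degenerate, twisted by a character of order dividing $n$. As applications we classify the rigid genera of stably quaternionic manifolds and determine the kernel of their elliptic genus away from the prime $2$.

## Introduction

We consider a functional equation which belongs both to mechanics and to cobordism theory. For an even function $f$ put
$$
H=\sum_{i=1}^n\cosh p_i\prod_{j\ne i}f(x_i-x_j)^{1/2},\qquad
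P=\sum_{i=1}^n\sinh p_i\prod_{j\ne i}f(x_i-x_j)^{1/2}.
$$
Ruijsenaars and Schneider [RS] observed that $H$, $P$ and $\sum x_i$ satisfy the Poisson relations of the Poincaré algebra exactly when
$$
\sum_{i=1}^n\frac{\partial}{\partial x_i}\prod_{j\ne i}f(x_i-x_j)=0.
$$
For $n=3$ this is the addition law of the Weierstrass function. The functions $a\wp+b$ satisfy the equation for every $n$ (see [RS], [R]), but the $n$-particle equation does not imply the three-particle one. Byatt-Smith and Braden [BB] discovered further solutions for even $n$ and obtained the general solution within a restricted class of even functions. To our knowledge the classification for arbitrary $n$ has remained open without such restrictions.

We solve this problem in §1. The complete list of formal solutions is
$$
a\wp_\Omega+b,\qquad a\wp_{\Omega,\chi}\quad(\chi^n=1),\qquad ax^{-2}+cx\quad(n=3),
$$
where $\Omega$ is a discrete subgroup of $\mathbb C$ and $\chi$ is a character of $\Omega$ (see Theorem 1.4). In particular, the only even solutions are those of [RS] and [BB] and their degenerations.

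The proof lets the particles collide in two ways. The first collision gives a differential equation, and the second gives an addition theorem. Analytic continuation by an addition theorem goes back to Weierstrass. The use of a dominant nonlinear term to control the growth of a meromorphic solution is familiar from [E].

For even $f$ the left-hand side of the equation is an equivariant genus of $\mathbb CP^{2n-1}$ with a stably quaternionic structure. It is thus a quaternionic counterpart of Hirzebruch's functional equation (see [HBJ], [Bu]). Krichever [K] proved that his elliptic genus is rigid on $SU$-manifolds, and Chernykh [C] proved the converse. In §2 we obtain the converse for the smaller class of $Sp$-manifolds. In §3 we show that, once $2$ is inverted, the kernel of the elliptic genus on $Sp$-bordism is generated by bundles with fibres $\mathbb CP^5$ and $\mathbb CP^9$, and that the fibre $\mathbb CP^5$ alone is not sufficient (see Theorem 3.1). There we follow the method used for other bordism theories in [O], [Hö], [T], [M]. We do not treat the prime $2$.

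## §1. Solutions of the functional equation

Throughout this section $n\ge3$.

**Definition 1.1.** For $f\in\mathbb C((x))$ put
$$
E_n(f)=\sum_{i=1}^n\frac{\partial}{\partial x_i}\prod_{j\ne i}f(x_i-x_j).
$$
We call $f$ a *solution* if $E_n(f)=0$.

Each homogeneous component of $E_n(f)$ is a rational function of $x_1,\dots,x_n$ which involves only finitely many coefficients of $f$. A constant multiple of a solution is a solution.

Suppose that $f$ is meromorphic near $0$ with polar part $x^{-2}$. Then
$$
E_n(f)=\sum_{i=1}^n\operatorname*{Res}_{u=x_i}\prod_{j=1}^nf(u-x_j)
=\frac1{2\pi i}\oint\prod_{j=1}^nf(u-x_j)\,du,\tag{1.1}
$$
where the $x_j$ are small and the contour is a small circle around all of them. In particular, $E_n(f)$ is a power series. By truncation this last statement also holds for formal $f\in x^{-2}+\mathbb C[[x]]$.

**Example 1.2. Weierstrass functions with a character.** Let $\Omega\subset\mathbb C$ be a discrete subgroup of rank $0$, $1$ or $2$, and let
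$$
\wp_\Omega(x)=x^{-2}+\sum_{0\ne\omega\in\Omega}\bigl((x-\omega)^{-2}-\omega^{-2}\bigr).
$$
For a character $\chi$ of $\Omega$ of finite order, with kernel $\Omega_0$, we put
$$
\wp_{\Omega,\chi}(x)=\sum_{\omega\in\Omega/\Omega_0}\chi(\omega)\,\wp_{\Omega_0}(x-\omega).
$$
This function has polar part $x^{-2}$ at $0$, has no poles outside $\Omega$, and is multiplied by $\chi(\omega)$ under translation by $\omega\in\Omega$.

Let $f=\wp_\Omega+b$, or let $f=\wp_{\Omega,\chi}$ with $\chi^n=1$. The integrand of (1.1) is then $\Omega$-periodic, and $E_n(f)$ is the sum of its residues modulo $\Omega$. In rank $2$ this sum vanishes because the integrand is elliptic. In rank $1$ it vanishes because the integrand has the same finite limit at both ends of the cylinder $\mathbb C/\Omega$. In rank $0$ the integrand is a constant plus $O(u^{-2})$ at infinity. Thus $f$ is a solution in all three cases.

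**Example 1.3. Three particles.** Let $f=x^{-2}+b+cx$ and $n=3$. Expand the product in (1.1). Only the terms with exactly one singular factor have a residue at infinity. Hence
$$
E_3(f)=\sum_{i=1}^3\bigl(2bc+c^2(3x_i-x_1-x_2-x_3)\bigr)=6bc.
$$
By homogeneity and continuity, $ax^{-2}+cx$ is a solution for all $a$ and $c$.

These examples exhaust the solutions.

**Theorem 1.4.** *A series $f\in\mathbb C((x))$ satisfies $E_n(f)=0$ if and only if it is the expansion at $0$ of one of the following functions, where $a,b,c\in\mathbb C$ and $\Omega\subset\mathbb C$ is a discrete subgroup:*

1. *$a\wp_\Omega+b$;*
2. *$a\wp_{\Omega,\chi}$, where $\chi\ne1$ and $\chi^n=1$;*
3. *$ax^{-2}+cx$, if $n=3$.*

Since $\wp_{\Omega,\chi}(-x)=\wp_{\Omega,\chi^{-1}}(x)$, we get the answer to the mechanical problem.

**Corollary 1.5.** *For odd $n$ the even solutions are the functions $a\wp_\Omega+b$. For even $n$ one has to add the functions $a\wp_{\Omega,\chi}$ with $\chi$ of order $2$, and no others.*

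To prove the theorem we first determine the behaviour of a solution at the origin. Put $t=x_1-x_2$ and $A(x)=\prod_{j\ge3}f(x-x_j)$. The first two summands of $E_n(f)$ add up to
$$
f'(t)A(x_1)+f'(-t)A(x_2)+f(t)A'(x_1)+f(-t)A'(x_2).\tag{1.2}
$$
The remaining summands do not contain $f(\pm t)$.

**Lemma 1.6.** *A solution without a pole is constant, or else $n=3$ and $f=cx$. A solution with a pole has polar part $ax^{-2}$.*

*Proof.* Let $f$ be a nonconstant solution in $\mathbb C[[x]]$. The substitution $x_1=x$, $x_2=\dots=x_n=0$ gives
$$
f(x)^{n-2}f'(x)+f(0)^{n-2}f'(-x)+(n-2)f(0)^{n-3}f'(0)f(-x)=0.
$$
Suppose $f(0)=0$. The first term is nonzero, so the last one is nonzero as well. This forces $n=3$ and $c=f'(0)\ne0$. If $f=cx+ex^j+\dots$ with $j\ge2$, the coefficient of $x^j$ in the equation is $ce\,(j+1+(-1)^j)$. Therefore $f=cx$.

Suppose $f(0)\ne0$, and normalize $f(0)=1$. At $x=0$ we find $f'(0)=0$. Thus
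$$
f(x)^{n-2}f'(x)=-f'(-x).
$$
Combining this with the same identity at $-x$, we get $f(x)f(-x)=1$. Then $f'(-x)=f'(x)/f(x)^2$, and so $f^n=-1$. This is a contradiction.

Now let $f$ have a pole. Replace $f$ in (1.2) by a monomial $t^{-s}$ with $s>0$, leaving $A$ unchanged. For odd $s$ the result is $-2s\,t^{-s-1}A(x_2)+O(t^{-s})$. For even $s$ it is $(2-s)t^{-s}A'(x_2)+O(t^{1-s})$, and for $s=2$ it is regular at $t=0$. The lowest homogeneous component of $E_n(f)$ therefore shows that the pole has order $2$. If $f=x^{-2}+rx^{-1}+\dots$, the coefficient of $t^{-2}$ in the next component is $-2r\prod_{j\ge3}(x_2-x_j)^{-2}$. Hence $r=0$. $\square$

From now on $f\in x^{-2}+\mathbb C[[x]]$ is a solution. Put $m=2n-3$, and write the polar part of $f(u)^{n-1}$ as $\sum_{k=0}^mr_ku^{-k-1}$, so that $r_m=1$. Evaluation of the integral (1.1) at $(x,0,\dots,0)$ gives
$$
\bigl(f^{n-1}\bigr)'(x)+\sum_{k=0}^m\frac{r_k}{k!}f^{(k)}(-x)=0.\tag{1.3}
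$$
Indeed, the left-hand side equals $E_n(f)(x,0,\dots,0)$ for every Laurent polynomial with polar part $x^{-2}$, and hence for every formal series with that polar part.

**Proposition 1.7.** *The series $f$ converges near $0$ and extends to a meromorphic function on $\mathbb C$.*

*Proof.* Write $f=x^{-2}(1+\alpha)$, where $\alpha=\sum_{j\ge1}a_jx^j$. For $j>m$ the coefficient of $x^{j-m-2}$ in (1.3) gives
$$
(j-m-1)\,[x^j](1+\alpha)^{n-1}
+(-1)^{j-m}\sum_{k=0}^mr_k\binom{j-m+k-2}{k}a_{j-m+k}=0.
$$
Put $N(\alpha)=(1+\alpha)^{n-1}-1-(n-1)\alpha$. The coefficient $[x^j]N(\alpha)$ involves only $a_1,\dots,a_{j-1}$. In the relation above, $a_j$ is multiplied by a number of absolute value asymptotic to $j^m/m!$, and all other multipliers are $O(j^{m-1})$. Hence for some $C$ and all large $j$
$$
|a_j|\le C\bigl(|a_{j-1}|+\dots+|a_{j-m}|\bigr)+C\,\bigl|[x^j]N(\alpha)\bigr|.
$$
Enlarge $C$ so that it bounds the finitely many remaining $|a_j|$. By induction, $\alpha$ is majorized by the solution $\beta\in x\,\mathbb R[[x]]$ of
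$$
\beta=\frac{Cx}{1-x}(1+\beta)+CN(\beta).
$$
This series converges by the implicit function theorem. So $f$ converges.

Put $G=f^{n-2}$ and evaluate (1.1) at $(x,y,0,\dots,0)$. We obtain
$$
f'(x-y)G(x)+f(x-y)G'(x)+f'(y-x)G(y)+f(y-x)G'(y)=S(x,y),\tag{1.4}
$$
where $S(x,y)=-\operatorname*{Res}_{u=0}G(u)f(u-x)f(u-y)$ is a polynomial in the derivatives of $f$ at $-x$ and $-y$.

The operator $\partial=\partial_x+\partial_y$ annihilates functions of $x-y$. Applying $1,\partial,\partial^2,\partial^3$ to (1.4), we get four linear equations for the four quantities $f(\pm(x-y))$ and $f'(\pm(x-y))$. Their determinant is the Wronskian at $s=0$ of
$$
G(x+s),\quad G'(x+s),\quad G(y+s),\quad G'(y+s).
$$
For small $x\ne y$ these functions of $s$ are linearly independent, as their poles at $s=-x$ and $s=-y$ show. So the determinant is not identically zero. Cramer's rule gives
$$
f(x-y)=\Psi(x,y),
$$
where $\Psi$ is a rational expression in the derivatives of $f$ at $\pm x$ and $\pm y$.

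Suppose $f$ is meromorphic in the disc $D_\rho=\{|x|<\rho\}$. Then $\Psi$ is meromorphic in $D_\rho\times D_\rho$ and satisfies $\partial\Psi=0$ there. Locally it is therefore a meromorphic function of $x-y$. The fibres of the map $(x,y)\mapsto x-y$ on the bidisc are convex, so these local functions patch to a meromorphic function on $D_{2\rho}$. It extends $f$. Repeating this step proves the proposition. $\square$

The equation $E_n(f)=0$ now holds on all of $\mathbb C^n$, and we can study the other poles.

**Lemma 1.8.** *The poles of $f$ form a discrete subgroup $\Omega$. There is a character $\chi$ of $\Omega$ with $\chi^n=1$ such that $f(x+\omega)=\chi(\omega)f(x)$ for $\omega\in\Omega$.*

*Proof.* Let $\omega$ be a pole, and let $k$ be the larger of the pole orders at $\omega$ and $-\omega$. Write
$$
f(\pm\omega+s)=c_\pm s^{-k}+O(s^{1-k}).
$$
Fix generic $x_2,\dots,x_n$ and let $x_1\to x_2+\omega$. The expression (1.2) must remain bounded. Its term of order $k+1$ gives
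$$
c_+A(x_2+\omega)=(-1)^kc_-A(x_2).\tag{1.5}
$$
Hence both $c_+$ and $c_-$ are nonzero, and the product
$$
\prod_{j\ge3}\frac{f(x_2-x_j+\omega)}{f(x_2-x_j)}
$$
is constant. Varying $x_3$, we see that $f(x+\omega)=\chi(\omega)f(x)$ for some $\chi(\omega)\in\mathbb C^*$. It follows that $k=2$ and $c_\pm=\chi(\omega)^{\pm1}$. Then (1.5) says that $\chi(\omega)^n=1$.

The translations which multiply $f$ by a nonzero constant form a group. We have shown that this group contains all the poles. Each of its elements is a pole, because $0$ is one. $\square$

*Proof of Theorem 1.4.* Sufficiency was shown in Examples 1.2 and 1.3. For necessity, Lemma 1.6 leaves only the case treated in Proposition 1.7 and Lemma 1.8. In that case
$$
h=f-\wp_{\Omega,\chi}
$$
is entire and satisfies $h(x+\omega)=\chi(\omega)h(x)$. We estimate $M(R)=1+\max_{|x|\le R}|h(x)|$.

Choose $0<\delta\le1$ so that the closed discs of radius $\delta$ around the points of $\Omega$ are disjoint. Let $U$ be the complement of the corresponding open discs. The function $\wp_{\Omega,\chi}$ and each of its derivatives are bounded on $U$. The function $h$ is bounded outside $U$, since $|h|$ is periodic.

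Let $R\ge1$. Every point of $U\cap\{|x|\le R\}$ can be joined to the point $\delta$ within this set by a path of length $O(R)$: follow a ray and go around the discs which it meets. Integrate (1.3) along this path and apply Cauchy's estimates to the derivatives of $h$. We get
$$
M(R)^{n-1}\le CR\,\epsilon^{-m}M(R+\epsilon)\qquad(0<\epsilon\le1),
$$
with $C$ independent of $R$ and $\epsilon$. For the radii $R_j=R+1-2^{-j}$ this gives
$$
\log M(R_j)\le\frac{\log(2CR)+m(j+1)\log2+\log M(R_{j+1})}{n-1}.
$$
All the numbers $M(R_j)$ are at most $M(R+1)$. Iterating the inequality from $j=0$, we obtain
$$
M(R)=O\bigl(R^{1/(n-2)}\bigr).
$$
Thus $h=b+cx$, and $c=0$ if $n>3$. The transformation law of $h$ gives $c=0$ if $\Omega\ne0$, and $b=0$ if $\chi\ne1$. In the remaining case, $n=3$ and $\Omega=0$, Example 1.3 gives $bc=0$. The theorem follows. $\square$

## §2. Rigid genera of Sp-manifolds

An *$Sp$-manifold* is a closed smooth manifold $M$ with a quaternionic structure on $TM\oplus\mathbb R^k$ for some $k$. The Chern roots of this bundle come in pairs $\pm y_i$. We write $\Omega_*^{Sp}$ for the bordism ring. Every genus $\varphi\colon\Omega_*^{Sp}\to\mathbb C$ has the form
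$$
\varphi_f(M)=\int_M\prod_iy_i^2f(y_i)
$$
for a unique even series $f\in y^{-2}+\mathbb C[[y]]$ (see [St], [HBJ]).

**Definition 2.1.** Let a torus act on $M$, preserving the quaternionic structure and acting trivially on $\mathbb R^k$. The genus $\varphi_f$ is *rigid* on $M$ if the same integral, taken in equivariant cohomology, is a constant.

**Example 2.2. Projective spaces of odd dimension.** Let $V$ be a complex vector bundle of rank $n$ over a space $B$, with Chern roots $-x_1,\dots,-x_n$. Consider
$$
\pi\colon\mathbb P(V\oplus V)\to B.
$$
Put $W=\mathcal O(1)\otimes\pi^*V$ and $u=c_1(\mathcal O(1))$. The tangent bundle $T_\pi$ along the fibres satisfies $T_\pi\oplus\mathbb C\cong W\oplus W$. As a real bundle this is $W\oplus\overline W=\mathbb H\otimes_{\mathbb C}W$. So $T_\pi$ is stably quaternionic, with Chern roots $\pm(u-x_j)$.

Up to a sign which comes from the orientation, integration along the fibres is
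$$
\pi_*F(u)=\operatorname{Res}\frac{F(u)\,du}{\prod_j(u-x_j)^2},\tag{2.1}
$$
where $\operatorname{Res}$ denotes the sum of the residues at the points $x_j$. By (1.1),
$$
\pi_*\prod_{j=1}^n(u-x_j)^2f(u-x_j)=\pm E_n(f).\tag{2.2}
$$
In particular, $X_n=\mathbb P(\mathbb C^n\oplus\mathbb C^n)=\mathbb CP^{2n-1}$ is an $Sp$-manifold with an action of the diagonal torus of $U(n)$. Its equivariant genus is $\pm E_n(f)$.

**Theorem 2.3.** *The following conditions are equivalent:*

1. *$\varphi_f$ is rigid on every $Sp$-manifold with a torus action;*
2. *$\varphi_f$ is rigid on $X_n$ for one odd $n\ge3$;*
3. *$f=\wp_\Omega+b$ for a discrete subgroup $\Omega$ and a constant $b$.*

*For even $n\ge4$, the genera rigid on $X_n$ are these genera and those with $f=\wp_{\Omega,\chi}$, where $\chi$ has order $2$.*

*Proof.* For even $f$ the series $E_n(f)$ is odd, so it is constant only if it vanishes. Corollary 1.5 and (2.2) therefore give the equivalence of (2) and (3), and also the last assertion. Clearly (1) implies (2).

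To deduce (1) from (3) we use Krichever's theorem ([K], see also [BPR]). It states that for a lattice $\Omega$ and $z\notin\Omega$ the complex genus with characteristic series
$$
Q(y)=y\,\frac{\sigma(z-y)}{\sigma(y)\sigma(z)}\,e^{\zeta(z)y}
$$
is rigid on stably complex manifolds with $c_1=0$. This class contains the $Sp$-manifolds, and
$$
Q(y)Q(-y)=y^2\bigl(\wp_\Omega(y)-\wp_\Omega(z)\bigr).
$$
This proves (1) when $\Omega$ has rank $2$. Each coefficient of the equivariant genus is a polynomial in $b$ and the Weierstrass invariants $g_2$, $g_3$. So the degenerate cases follow by continuity. $\square$

## §3. The kernel of the elliptic genus

The series $f=\wp(y;g_2,g_3)+b$ with indeterminate parameters defines the elliptic genus
$$
\varepsilon\colon\Omega_*^{Sp}[\tfrac12]\to\mathbb Q[b,g_2,g_3].
$$
Let $I_n\subset\Omega_*^{Sp}[\tfrac12]$ be the ideal generated by the manifolds $\mathbb P(V\oplus V)$, where $V$ has rank $n$ and the base is an $Sp$-manifold. By (2.2) and Example 1.2, $I_n\subset\ker\varepsilon$ for $n\ge3$.

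**Theorem 3.1.** *We have $\ker\varepsilon=I_3+I_5$. The quotient by this ideal is a polynomial ring over $\mathbb Z[\frac12]$ on generators of real dimensions $4$, $8$ and $12$. The ideals $I_3$ and $\ker\varepsilon$ agree after inverting $3$, but they differ in dimension $48$.*

We recall the structure of the bordism ring (see [N], [St]). The forgetful map from $Sp$-bordism to oriented bordism is an isomorphism of homology theories after inverting $2$. The ring $\Omega_*^{Sp}[\frac12]$ is polynomial, with one generator in each dimension $4m$, $m\ge1$. Put
$$
s_m(M)=\int_M\sum_iy_i^{2m}.
$$
A class of dimension $4m$ can be taken as a generator exactly when, up to a unit of $\mathbb Z[\frac12]$, its number $s_m$ equals $p$ if $2m+1$ is a power of a prime $p$, and equals $1$ otherwise.

For a bundle $Y=\mathbb P(V\oplus V)$ of dimension $4m$, formula (2.1) gives $s_m(Y)=\pm\int_BR_{m,n}$, where
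$$
R_{m,n}=\operatorname{Res}\frac{\sum_i(u-x_i)^{2m}}{\prod_j(u-x_j)^2}\,du\ \in\ \mathbb Z[x_1,\dots,x_n].
$$
For $m\ge n$ we have
$$
R_{m,n}(1,0,\dots,0)=(n-1)(2m-2n+2)-\binom{2m-2}{2n-3}.\tag{3.1}
$$

**Lemma 3.2.** *Let $d=2m+1\ge9$, and let $p$ be an odd prime. Then $p$ divides $R_{m,3}$ exactly in the following two cases.*

1. *$d$ is a power of $p$. In this case $p^2$ does not divide $R_{m,3}$.*
2. *$p=3$ and $d+2$ is a power of $3$. In this case $3$ does not divide $R_{m,5}$.*

*Proof.* Put $x=x_2-x_3$, $y=x_3-x_1$, $z=x_1-x_2$. For even $f$ we have
$$
E_3(f)=\sum_{\rm cyc}f(x)\bigl(f'(y)-f'(z)\bigr).
$$
By (1.1), $R_{m,3}$ is the derivative of $E_3$ at $f=x^{-2}$ in the direction $x^{2m-2}$. Using $x+y+z=0$, we find
$$
(xyz)^3R_{m,3}=\sum_{\rm cyc}x^d(y-z)\bigl(2x^2-(d-1)yz\bigr).\tag{3.2}
$$
Since $2x^2+yz=(x-y)(x-z)$, the right-hand side is congruent modulo $d$ to
$$
(x-y)(x-z)(y-z)\bigl(x^d+y^d-(x+y)^d\bigr).
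$$

Suppose first that $p\mid d$. The greatest common divisor of the numbers $\binom dk$, $0<k<d$, is $\ell$ if $d$ is a power of a prime $\ell$, and is $1$ otherwise. By Gauss's lemma this proves the assertions for such $p$, except for the statement about $p^2$ when $d=p$. That case follows from (3.1), which gives
$$
R_{m,3}(1,0,0)=-\tfrac16\,d(d-5)(d-7).
$$

Now suppose that $p\nmid d$ and that (3.2) vanishes modulo $p$. Substitute $y=1$, $z=-1-x$. In $\mathbb F_p[x]$ we obtain $F\equiv G\pmod{x^d}$, where
$$
F=(1+x)^d(x-1)\bigl(2(1+x)^2-(d-1)x\bigr),\qquad
G=-(1+2x)\bigl(2+(d-1)x(1+x)\bigr).
$$
The polynomial $F'G-FG'$ is divisible by $x^{d-1}(1+x)^{d-1}$. Its degree is at most $d+5<2d-2$, so it vanishes. Therefore the order of $F/G$ at $x=-1$ is divisible by $p$.

Since $G(-1)=2$, this order is $d$ if $d\not\equiv1\pmod p$, and it is $d+2$ if $d\equiv1\pmod p$. Hence $p=3$ and $d\equiv1\pmod3$. Then
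$$
F/G=(1+x)^{d+2}\equiv1\pmod{x^d},
$$
which forces $d+2$ to be a power of $3$.

Conversely, let $d+2=3^a$, so that $a\ge3$. Modulo $3$ the differences $y-z$, $z-x$ and $x-y$ coincide. Thus (3.2) becomes $2(x-y)(x+y+z)^{3^a}=0$. On the other hand, (3.1) and Lucas's theorem give
$$
R_{m,5}(1,0,0,0,0)=4(3^a-11)-\binom{3^a-5}{7}\equiv1\pmod3.\qquad\square
$$

*Proof of Theorem 3.1.* Every coefficient of $R_{m,n}$ is its integral over a product of $n$ complex projective spaces, where the $x_i$ are the standard generators. After multiplication by a power of $2$, such a product with its $n$ line bundles is oriented bordant to an $Sp$-manifold with $n$ line bundles. Hence every coefficient of $R_{m,n}$ is the number $s_m$ of an element of $I_n$.

By Lemma 3.2, the ideal $I_3+I_5$ contains a polynomial generator $Y_m$ for each $m\ge4$. We can therefore write
$$
\Omega_*^{Sp}[\tfrac12]=\mathbb Z[\tfrac12][M_1,M_2,M_3,Y_4,Y_5,\dots].
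$$
Over $\mathbb Q$, the image of a genus is generated by the coefficients of its characteristic series. In our case
$$
y^2f(y)=1+by^2+\tfrac1{20}g_2y^4+\tfrac1{28}g_3y^6+\dots,
$$
so the image has transcendence degree $3$. Since $\varepsilon(Y_m)=0$, the elements $\varepsilon(M_1)$, $\varepsilon(M_2)$, $\varepsilon(M_3)$ are algebraically independent. It follows that
$$
\ker\varepsilon=(Y_4,Y_5,\dots)=I_3+I_5.
$$

After inverting $3$, Lemma 3.2 allows us to choose all the $Y_m$ in $I_3$. Finally, take $m=12$, so that $d=25$ and $d+2=27$. The symmetric polynomial $R_{12,3}$ is three times an integral polynomial in the Chern classes of $V$. Hence $s_{12}$ is divisible by $3$ on $I_3$. But $s_{12}(Y_{12})$ is $5$ times a unit of $\mathbb Z[\frac12]$, so $Y_{12}\notin I_3$. $\square$

## References

[BB] J. G. B. Byatt-Smith, H. W. Braden, *Functional equations and Poincaré invariant mechanical systems*, SIAM J. Math. Anal. **34** (2003), 736–758.

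[BPR] V. Buchstaber, T. Panov, N. Ray, *Toric genera*, Int. Math. Res. Not. (2010), 3207–3262.

[Bu] E. Yu. Bunkova, *Hirzebruch functional equation: classification of solutions*, Proc. Steklov Inst. Math. **302** (2018), 33–47.

[C] G. Chernykh, *On the rigidity of some Hirzebruch genera*, preprint, 2024.

[E] A. Eremenko, *Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation*, J. Math. Phys. Anal. Geom. **2** (2006), 278–286.

[HBJ] F. Hirzebruch, T. Berger, R. Jung, *Manifolds and modular forms*, Vieweg, 1992.

[Hö] G. Höhn, *Komplexe elliptische Geschlechter und $S^1$-äquivariante Kobordismustheorie*, Diplomarbeit, Bonn, 1991.

[K] I. Krichever, *Generalized elliptic genera and Baker–Akhiezer functions*, Mat. Zametki **47** (1990), 34–45.

[M] C. McTague, *The Cayley plane and string bordism*, Geom. Topol. **18** (2014), 2045–2078.

[N] S. P. Novikov, *Homotopy properties of Thom complexes*, Mat. Sb. **57** (1962), 407–442.

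[O] S. Ochanine, *Sur les genres multiplicatifs définis par des intégrales elliptiques*, Topology **26** (1987), 143–151.

[R] S. N. M. Ruijsenaars, *Complete integrability of relativistic Calogero–Moser systems and elliptic function identities*, Comm. Math. Phys. **110** (1987), 191–213.

[RS] S. N. M. Ruijsenaars, H. Schneider, *A new class of integrable systems and its relation to solitons*, Ann. Physics **170** (1986), 370–405.

[St] R. E. Stong, *Notes on cobordism theory*, Princeton University Press, 1968.

[T] B. Totaro, *Chern numbers for singular varieties and elliptic homology*, Ann. of Math. **151** (2000), 757–791.
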